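\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\detk}{\operatorname{det}_k}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A Short Construction of Spectral Spanners\\ via Sums of Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk, Mahabadi, Oveis Gharan and Rezaei proved that every finite set $V\subseteq\R^d$ has an $\tilde O(k)$-spectral $k$-spanner of size $\tilde O(k)$, and that this is nearly optimal. We give a short, self-contained proof of their theorem, which also removes the logarithmic factors. If $V$ has rank at least $k$ and $U\subseteq V$ is a set of $2k$ vectors maximizing $\detk(\sum_{u\in U}uu^\intercal)$, then
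$$vv^\intercal\preceq_k\sum_{u\in U}uu^\intercal\qquad\text{for all }v\in V.$$
Hence $U$ is a $2k$-spectral $k$-spanner. The proof consists of one double count and one inequality for elementary symmetric polynomials, and it treats all $k\le d$ at once. The same two steps show that local search finds a set with this guarantee in polynomial time. As a consequence, $k$-determinant maximization has a $(2k)^k$-composable core-set of size $2k$.
\end{abstract}

\section{Introduction}
A spanner of a graph is a sparse subgraph in which the endpoints of every original edge are still joined by a short path. Indyk, Mahabadi, Oveis Gharan and Rezaei \cite{IMOR20} carried this notion over to sets of vectors. For symmetric $d\times d$ matrices, write $A\preceq_k B$ if the $d-k+1$ smallest eigenvalues of $B-A$ have a nonnegative sum. They call $U\subseteq V\subseteq\R^d$ an \emph{$\alpha$-spectral $k$-spanner} of $V$ if each $v\in V$ admits a distribution $\mu_v$ on $U$ with
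$$vv^\intercal\preceq_k\alpha\cdot\E_{u\sim\mu_v}uu^\intercal .$$
Their main theorem \cite[Theorem 1.2]{IMOR20} constructs an $\tilde O(k)$-spectral $k$-spanner of size $\tilde O(k)$, and shows that $\alpha=k^{1-\eps}$ can force the size to be $e^{\Omega(k^\eps)}$. We give a much shorter proof of this theorem, in the following sharper form.

\begin{theorem}[Main]\label{thm:main}
Let $1\le k\le d$. Given a finite set $V\subseteq\R^d$, a deterministic algorithm running in time polynomial in $|V|$ and $d$ finds a set $U\subseteq V$ with $|U|\le 2k$ such that
\begin{equation}\label{eq:goal}
vv^\intercal\preceq_k\sum_{u\in U}uu^\intercal\qquad\text{for all }v\in V.
\end{equation}
In particular, $U$ is a $2k$-spectral $k$-spanner of $V$, and every $\mu_v$ can be taken uniform on $U$.

Moreover, for every $0<\eps\le1$ there is a set $V\subseteq\R^d$ of at least $\frac12e^{k^\eps/2}$ vectors, no proper subset of which is a $k^{1-\eps}$-spectral $k$-spanner of $V$.
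\end{theorem}

Our contribution is the proof of the first part. The lower bound already has a short proof in \cite{IMOR20}, and we include a version of it for completeness.

\subsection{Composable Core-sets for Determinant Maximization}
Spectral spanners were introduced as a tool for the \emph{$k$-determinant maximization} problem, which asks for $k$ input vectors spanning a parallelepiped of the largest squared volume. When the input is split among machines, one wants each machine to keep a few vectors whose union still contains a good solution. Such a summary is called a composable core-set. Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:coreset}
The $k$-determinant maximization problem has a $(2k)^k$-composable core-set of size $2k$, computable in polynomial time.
\end{corollary}

The bound in \cite[Theorem 1.3]{IMOR20} is $\tilde O(k)^k$ with size $\tilde O(k)$. By \cite[Theorem 1.4]{IMOR20}, core-sets of polynomial size cannot do better than $k^{k(1-o(1))}$.

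\subsection{Overview of the Techniques}
The proof in \cite{IMOR20} starts with the case $k=d$. It builds a weak spanner greedily, bounds its size through the rank of nearly triangular matrices, and upgrades it to a spanner by semidefinite duality. It then reduces $k<d$ to this case. The reduction finds a subspace of dimension $O(k\log k)$ with a second greedy algorithm, controls the residuals by a singular value estimate, and combines the two pieces.

We replace all of these stages by one potential. Let $F(U)$ be the sum of the squared volumes of all $k$-subsets of $U$, and let $U$ maximize $F$ among sets of $2k$ vectors.

\paragraph{Step 1: No vector doubles the potential.}
A random deletion from a set of $2k+1$ vectors spares any given $k$-subset with probability more than $1/2$. So if adding $v$ to $U$ doubled $F$, some deletion afterwards would leave a better set of $2k$ vectors.

\paragraph{Step 2: A vector that does not double the potential is dominated.}
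Let $A=\sum_{u\in U}uu^\intercal$. Then $F(U)=\detk(A)$, the $k$-th elementary symmetric polynomial of the eigenvalues of $A$. This function is affine along the direction $vv^\intercal$. If adding $vv^\intercal$ less than doubles it, then subtracting $vv^\intercal$ leaves it positive. The matrix $A-vv^\intercal$ has at most one negative eigenvalue, and for such a matrix positivity of $\detk$ forces $\lambda_k+\dots+\lambda_d>0$. This is \eqref{eq:goal}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} lists the textbook facts we use. Section~\ref{sec:spanners} recalls spectral spanners and proves the lower bound. Section~\ref{sec:construction} proves the first part of Theorem~\ref{thm:main}, and Section~\ref{sec:app} derives Corollary~\ref{cor:coreset}.

\subsection{Related work}
For $k=d$, a set satisfying \eqref{eq:goal} is a \emph{volumetric spanner} in the sense of Hazan, Karnin and Meka \cite{HKM13}, who constructed one of size $12d$. The work closest to ours is that of Bhaskara, Mahabadi and Vakilian \cite{BMV23}. They find a volumetric spanner of size $3d$ by local search on the determinant, building on \cite{MSTX19}. Related exchange algorithms appear in \cite{Osi18,OK26}. When $k=d$, our algorithm and Step~1 are essentially this known argument, and Step~2 is the matrix determinant lemma.

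For $k<d$, the shortest earlier proof we know of inserts \cite{BMV23} into the reduction of \cite[Section 5]{IMOR20}. That route needs the whole reduction and gives $O(k\log k)$ for both $\alpha$ and the size. The point of this paper is that, with $\detk$ as the potential, no reduction is needed. Two other works handle $k<d$ directly but give weaker bounds. Local search on exactly $k$ vectors preserves the largest squared distance to every $(k-1)$-dimensional subspace up to a factor $O(k^2)$ \cite{IMOR19}. Esfandiari et al.\ \cite{EKMWZ24} obtain the geometric form \eqref{eq:geometric} of our guarantee in a stream, using ridge leverage scores. They keep $O(k\log^2(|V|\kappa))$ vectors, where $\kappa$ is a condition number of the input.

For nonnegative eigenvalues, the inequality in Step~2 is familiar from the analysis of volume sampling \cite{DRVW06,GS12}. We observe that it survives one negative eigenvalue. Its conclusion is also an instance of a standard property of the G{\aa}rding cone \cite{Gar59} of $\detk$, on which $\lambda_k+\dots+\lambda_d>0$; we do not use that theory. Starting the local search from the greedy solution of \cite{CM09} follows \cite{IMOR19,BMV23}. The replacement argument in Section~\ref{sec:app} is from \cite{IMOR19}.

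\section{Preliminaries}\label{sec:prelim}
\subsection{Linear Algebra}
The eigenvalues of a symmetric matrix $M\in\R^{d\times d}$ are $\lambda_1(M)\ge\dots\ge\lambda_d(M)$, and $\langle A,B\rangle=\tr(AB^\intercal)$. We write $\langle S\rangle$ for the span of a set $S$, and $\vol^2(S)$ for the determinant of its Gram matrix. The orthogonal projection onto a subspace $H$ is $\Pi_H$, so that $\langle vv^\intercal,\Pi_{H^\perp}\rangle=\dist(v,H)^2$. We abbreviate $U\cup\{v\}$ to $U+v$ and $U\setminus\{v\}$ to $U-v$.

Let $e_k$ be the $k$-th elementary symmetric polynomial, with $e_0=1$. Let $\detk(M)$ be the sum of the $k\times k$ principal minors of $M$. Comparing coefficients of the characteristic polynomial gives $\detk(M)=e_k(\lambda_1(M),\dots,\lambda_d(M))$. We need three standard facts; see, e.g., \cite{HJ13}.

\begin{fact}[Cauchy--Binet]\label{fact:cb}
For a finite set $U\subseteq\R^d$, we have $\detk(\sum_{u\in U}uu^\intercal)=\sum_{S\in\binom Uk}\vol^2(S)$.
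\end{fact}

\begin{fact}[Rank-one updates]\label{fact:affine}
The function $t\mapsto\detk(A+tvv^\intercal)$ is affine, since each minor of $A+tvv^\intercal$ is affine in $t$.
\end{fact}

\begin{fact}[Ky Fan]\label{fact:kyfan}
For symmetric $M$ and $1\le i\le d$, the minimum of $\langle M,\Pi\rangle$ over orthogonal projections $\Pi$ of rank $d-i+1$ is $\lambda_i(M)+\dots+\lambda_d(M)$.
\end{fact}

\subsection{Core-sets}
Let $\mathrm{OPT}(V)=\max_{S\in\binom Vk}\vol^2(S)$, with $\mathrm{OPT}(V)=0$ if $|V|<k$.

\begin{definition}[Composable Core-sets \cite{IMMM14}]
A map $c$ with $c(V)\subseteq V$ and $|c(V)|\le t$ is an $\alpha$-composable core-set of size $t$ for $k$-determinant maximization if all finite $V_1,\dots,V_p\subseteq\R^d$ satisfy
$$\mathrm{OPT}(V_1\cup\dots\cup V_p)\le\alpha\cdot\mathrm{OPT}(c(V_1)\cup\dots\cup c(V_p)).$$
\end{definition}

\section{Spectral Spanners}\label{sec:spanners}
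By Fact~\ref{fact:kyfan}, $A\preceq_kB$ holds exactly when $\langle A,\Pi\rangle\le\langle B,\Pi\rangle$ for all orthogonal projections $\Pi$ of rank $d-k+1$. So $\preceq_k$ is transitive, is implied by the PSD order $\preceq$, and coincides with $\preceq$ when $k=d$. In geometric terms, \eqref{eq:goal} says that
\begin{equation}\label{eq:geometric}
\dist(v,H)^2\le\sum_{u\in U}\dist(u,H)^2\qquad\text{for all $v\in V$ and all subspaces $H$ of dimension $k-1$.}
\end{equation}
If $|U|\le2k$ and $\mu$ is uniform on $U$, then $\sum_{u\in U}uu^\intercal\preceq2k\cdot\E_{u\sim\mu}uu^\intercal$. Thus \eqref{eq:goal} makes $U$ a $2k$-spectral $k$-spanner, as claimed.

We now prove the lower bound, using nearly orthogonal sign vectors as in \cite{IMOR20}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Call $x,y\in\{\pm1\}^k$ \emph{close} if $\langle x,y\rangle^2\ge k^{1+\eps}$. Let $V\subseteq\{\pm1\}^k$ be a maximal set in which no two distinct vectors are close. Every sign vector is close to itself, so by maximality every sign vector is close to a member of $V$. Hoeffding's inequality \cite{Hoe63} says that $\mathbb P[|\langle x,v\rangle|\ge t]\le2e^{-t^2/2k}$ for a uniformly random sign vector $x$. Hence each $v\in V$ is close to at most a $2e^{-k^\eps/2}$ fraction of the cube, and $|V|\ge\frac12e^{k^\eps/2}$.

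View $V$ in $\R^d$ by padding with zeros. Let $U\subseteq V$ miss a vector $v\in V$. Let $\Pi$ project onto the span of $v$ and the last $d-k$ coordinate axes; it has rank $d-k+1$. For every $u\in U$,
$$k^{1-\eps}\langle uu^\intercal,\Pi\rangle=k^{1-\eps}\cdot\frac{\langle u,v\rangle^2}{k}<k=\langle vv^\intercal,\Pi\rangle .$$
So no distribution $\mu$ on $U$ satisfies $vv^\intercal\preceq_kk^{1-\eps}\,\E_{u\sim\mu}uu^\intercal$.
\end{proof}

The restriction $\eps\le1$ loses nothing. For $\alpha<1$, a set of unit vectors has no $\alpha$-spectral $k$-spanner at all, as any $\Pi$ with $\Pi v=v$ shows.

\section{Construction of Spectral $k$-Spanners}\label{sec:construction}
We may assume $|V|>2k$, since otherwise $U=V$ works. We may also assume that $V$ has rank at least $k$. Indeed, if its rank is $r<k$, apply the theorem inside $\langle V\rangle\cong\R^r$ with $r$ in place of $k$. This gives \eqref{eq:goal} in the order $\preceq$, which implies it in the order $\preceq_k$.

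For $U\subseteq V$, define
$$A_U=\sum_{u\in U}uu^\intercal\qquad\text{and}\qquad F(U)=\detk(A_U)=\sum_{S\in\binom Uk}\vol^2(S),$$
where the last equality is Fact~\ref{fact:cb}.

\subsection{Maximizing the Potential}
\begin{proposition}\label{prop:exist}
Any set $U$ that maximizes $F$ among the $2k$-subsets of $V$ satisfies \eqref{eq:goal}.
\end{proposition}

The proposition follows from two lemmas, one for each step of the overview.

\begin{lemma}\label{lem:delete}
Every set $W$ of $n>k$ vectors contains a vector $w$ with $F(W-w)\ge(1-\frac kn)F(W)$.
\end{lemma}
\begin{proof}
Each $k$-subset of $W$ lies in exactly $n-k$ of the $n$ sets $W-w$. Therefore $\sum_{w\in W}F(W-w)=(n-k)F(W)$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $A\succeq0$ and $v\in\R^d$. If $\detk(A+vv^\intercal)<2\detk(A)$, then $vv^\intercal\preceq_kA$.
\end{lemma}
\begin{proof}
Let $M=A-vv^\intercal$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. By Fact~\ref{fact:affine},
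$$\detk(M)=2\detk(A)-\detk(A+vv^\intercal)>0.$$
Since $x^\intercal Mx=x^\intercal Ax\ge0$ for all $x\perp v$, only $\lambda_d$ can be negative. For $k\le j\le d$, put $p_j=e_{k-1}(\lambda_1,\dots,\lambda_{j-1})$. These numbers do not involve $\lambda_d$, so $0\le p_k\le\dots\le p_d$. Grouping the monomials of $e_k$ by their largest index gives
$$0<\detk(M)=\sum_{j=k}^d\lambda_jp_j\le p_d\sum_{j=k}^d\lambda_j .$$
The last inequality holds term by term: $\lambda_j\ge0$ for $j<d$, and the terms with $j=d$ are equal. As $p_d\ge0$, we conclude that $\sum_{j=k}^d\lambda_j>0$, so $vv^\intercal\preceq_kA$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
If $v\in U$, then $vv^\intercal\preceq A_U$. Let $v\in V\setminus U$. Since $V$ has rank at least $k$, we have $F(U)>0$. Lemma~\ref{lem:delete} for $W=U+v$ and the maximality of $U$ give
$$F(U+v)\le\frac{2k+1}{k+1}F(U)<2F(U).$$
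By Lemma~\ref{lem:double}, $vv^\intercal\preceq_kA_U$.
\end{proof}

\subsection{Main algorithm}
The proof above only needs that no vector doubles $F(U)$. Algorithm~\ref{alg:spanner} finds such a set by local search.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
For $i=1,\dots,k$, let $u_i$ be a vector of $V$ farthest from $H_{i-1}=\langle u_1,\dots,u_{i-1}\rangle$, where $H_0=\{0\}$.\;
Let $U$ consist of $u_1,\dots,u_k$ and any $k$ other vectors of $V$.\;
While some $v\in V\setminus U$ has $F(U+v)\ge2F(U)$, replace $U$ by a $2k$-subset of $U+v$ with the largest value of $F$.\;
Return $U$.\;
\caption{Finds a $2k$-spectral $k$-spanner of size $2k$}
\label{alg:spanner}
\end{algorithm}
\medskip

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
When the algorithm stops, every $v\in V\setminus U$ has $F(U+v)<2F(U)$. So \eqref{eq:goal} holds by Lemma~\ref{lem:double}, the case $v\in U$ again being trivial. It remains to bound the running time.

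Let $h_i=\dist(u_i,H_{i-1})>0$. Initially $F(U)\ge\vol^2(\{u_1,\dots,u_k\})=\prod_{i=1}^kh_i^2$. On the other hand, every $2k$-subset $U$ of $V$ satisfies
$$F(U)\le\prod_{i=1}^k\sum_{j=i}^d\lambda_j(A_U)\le\prod_{i=1}^k\sum_{u\in U}\dist(u,H_{i-1})^2\le(2k)^k\prod_{i=1}^kh_i^2 .$$
The first inequality holds because the $i$-th smallest index in a monomial of $e_k$ is at least $i$. The second is Fact~\ref{fact:kyfan} with $\Pi=\Pi_{H_{i-1}^\perp}$, and the third is the choice of $u_i$.

By Lemma~\ref{lem:delete}, each iteration multiplies $F(U)$ by at least $2\cdot\frac{k+1}{2k+1}=1+\frac1{2k+1}$. Hence there are $O(k^2\log(2k))$ iterations. Each one evaluates $F$ on $O(|V|)$ sets, and each value is, up to sign, a coefficient of the characteristic polynomial of a Gram matrix of order at most $2k+1$. The total number of arithmetic operations is therefore polynomial in $|V|$ and $d$.
\end{proof}

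The algorithm uses only inner products of input vectors, so the reduction to rank at least $k$ needs no change of coordinates. For rational input, all of its computations can be done exactly with polynomially many bits.

\section{Application to Determinant Maximization}\label{sec:app}
\begin{proof}[Proof of Corollary~\ref{cor:coreset}]
Let $U_i=c(V_i)$ be the set that Theorem~\ref{thm:main} gives for $V_i$. We may assume that the optimum over $\bigcup_iV_i$ is positive. Let $S$ be a $k$-subset of $\bigcup_iV_i$ with $\vol^2(S)>0$, and let $v\in S\cap V_i$. The subspace $H=\langle S-v\rangle$ has dimension $k-1$. By \eqref{eq:geometric}, some $u\in U_i$ has $\dist(u,H)^2\ge\dist(v,H)^2/(2k)>0$. Then $u\notin S-v$, and
$$\vol^2(S-v+u)=\vol^2(S-v)\cdot\dist(u,H)^2\ge\frac{\vol^2(S)}{2k}.$$
Start from an optimal $S$ and replace, one at a time, its vectors outside $\bigcup_iU_i$. After at most $k$ replacements we have a $k$-subset of $\bigcup_iU_i$, and the squared volume has dropped by a factor of at most $(2k)^k$.
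\end{proof}

\end{document}
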